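\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbb G}
\newcommand{\T}{\mathbf T}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ran}{\operatorname{Ran}}
\def\<{\langle}
\def\>{\rangle}
\def\ddd{\mathcal D}\def\eee{\mathcal E}\def\fff{\mathcal F}
\def\mmm{\mathcal M}\def\nnn{\mathcal N}\def\ooo{\mathcal O}
\def\qqq{\mathcal Q}\def\sss{\mathcal S}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hyp}{Hypothesis}

\begin{document}
\title[Random walks without Morse assumption]{Eyring--Kramers law for semiclassical random walks without Morse assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the semiclassical ball walk associated to a confining potential of class $C^1$, with an arbitrary compact critical set. We prove that each low eigenvalue of its generator is equivalent to $(2d+4)^{-1}$ times the corresponding eigenvalue of the Witten Laplacian, however small the latter may be. The relative error is optimal in every H\"older class, and the equivalence fails for Lipschitz potentials. The proof rests on a non-asymptotic comparison of the two operators, with constants independent of the potential and of the dimension. The same method gives the Eyring--Kramers law for the Metropolis chain.
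\end{abstract}
\maketitle

\section{Introduction}

Let $\phi:\R^d\to\R$ be continuous and let $h>0$. We study the Markov chain which jumps from $x$ to a point of the ball $B(x,h)$ drawn with a density proportional to $e^{-\phi/h}$. Its transition operator is
\[
\T_hu(x)=\frac1{Z_h(x)}\int_{B(x,h)}u(y)e^{-\phi(y)/h}dy,\qquad Z_h(x)=\int_{B(x,h)}e^{-\phi(y)/h}dy .
\]
This is a selfadjoint contraction of $L^2(Z_he^{-\phi/h}dx)$, and its spectrum near $1$ gives the time scales of the chain. We denote by $\lambda_1(h)\le\lambda_2(h)\le\cdots$ the min-max values of $1-\T_h$. These are its eigenvalues below the essential spectrum, followed if necessary by the bottom of the essential spectrum. In the same way, $\mu_1(h)\le\mu_2(h)\le\cdots$ are the min-max values of the Witten Laplacian
\[
W=d_{\phi,h}^*d_{\phi,h},\qquad d_{\phi,h}=e^{-\phi/h}\,h\nabla\,e^{\phi/h},
\]
whose form domain consists of the $f\in L^2(\R^d)$ with $e^{\phi/h}f\in H^1_{loc}$ and $d_{\phi,h}f\in L^2$. For smooth $\phi$, one has $W=-h^2\Delta+|\nabla\phi|^2-h\Delta\phi$. Throughout, $\beta=(2d+4)^{-1}$.

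Walks of this type were first analysed for densities independent of $h$, for which the spectral gap is of order $h^2$ (see \cite{DL,DLM,LM,GM}). The present regime was introduced by Bony, H\'erau and Michel \cite{BHM}. They consider a smooth confining Morse function with bounded derivatives, for which the differences between saddle values and minimal values are distinct. For a suitable labeling of the $n_0$ minima $\mathbf m_k$ and of the saddle points $\mathbf s_k$, they prove that
\begin{equation}\label{EK}
\lambda_k(h)=\frac{\beta h}{\pi}\,\vartheta(\mathbf s_k)\bigg|\frac{\det\phi''(\mathbf m_k)}{\det\phi''(\mathbf s_k)}\bigg|^{1/2}e^{-2(\phi(\mathbf s_k)-\phi(\mathbf m_k))/h}(1+\ooo(h)),\qquad 2\le k\le n_0,
\end{equation}
where $-\vartheta(\mathbf s)$ is the negative eigenvalue of $\phi''(\mathbf s)$. They point out that this is $\beta$ times the Eyring--Kramers formula for $\mu_k(h)$ of \cite{BGK,HKN}, and they conjecture that quadratic growth of $\phi$ can be allowed. Later, Normand \cite{No} removed the assumption on the critical values, in the spirit of \cite{Mi}, and obtained complete expansions. Both works require a smooth Morse function. They use a pseudodifferential factorization of $1-\T_h$ and quasimodes attached to the critical points.

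We show here that the relation $\lambda_k\sim\beta\mu_k$ does not depend on the nature of the critical points. Apart from regularity, we only need a condition at infinity.

\begin{hyp}\label{H}
There exist $c_0,R_0,h_0>0$ such that $\phi$ is $C^2$ in $\{|x|>R_0\}$ and, for all $h\in]0,h_0]$,
\[
e^{-\phi/h}\in L^2(\R^d)\qquad\text{and}\qquad|\nabla\phi|^2-h\Delta\phi\ge c_0\quad\text{in }\{|x|>R_0\}.
\]
\end{hyp}

This holds if $\phi\ge|x|/C$, $|\nabla\phi|\ge1/C$ and $\Delta\phi\le C|\nabla\phi|^2$ near infinity. It imposes no upper bound on the growth of $\phi$. Our main theorem reads as follows.

\begin{theorem}\label{main}
Let $\phi\in C^1(\R^d)$ satisfy Hypothesis \ref{H}. There exist $C,h_1>0$ and a function $\varepsilon(h)$ tending to $0$ with $h$ such that, for all $h\in]0,h_1]$ and all $k\ge1$,
\[
\frac{\beta\mu_k(h)}{1+C(\varepsilon(h)+\mu_k(h))}\le\lambda_k(h)\le\beta\mu_k(h)\big(1+C(\varepsilon(h)+\mu_k(h))\big).
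\]
If $\nabla\phi$ is locally H\"older of exponent $\alpha\in]0,1]$, one can take $\varepsilon(h)=h^{2\alpha/(1+\alpha)}$. In particular, $\varepsilon(h)=h$ is allowed when $\phi$ is $C^2$.
\end{theorem}

The potential may have infinitely many wells and critical values, $k$ may depend on $h$, and $\mu_k(h)$ need not be exponentially small. Neither the regularity nor the remainder can be improved.

\begin{theorem}\label{opt}
For each $\alpha\in[0,1]$, there is a double well potential on $\R$ satisfying Hypothesis \ref{H} such that $\mu_2(h)>0$ is exponentially small and, for some $c>0$ and all small $h$,
\[
\lambda_2(h)\ge\beta\mu_2(h)\big(1+c\,h^{2\alpha/(1+\alpha)}\big).
\]
It is Lipschitz if $\alpha=0$, of class $C^{1,\alpha}$ if $0<\alpha<1$, and a smooth Morse function if $\alpha=1$.
\end{theorem}

By Theorem \ref{main}, any equivalent of a small eigenvalue of $W$ gives one for the walk. This yields \eqref{EK}, with the same remainder, for potentials of quadratic or faster growth. It also transfers the Eyring--Kramers laws of Assal, Bony and Michel \cite{ABM} for Morse--Bott functions and of Delande \cite{De} for degenerate critical points. It does not give the lower order terms found in \cite{No} in the Morse case. We spell out one instance.

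\begin{corollary}
Let $\phi$ be smooth and bounded from below, with $|\nabla\phi|\ge1/C$ and $|\phi''|\le C|\nabla\phi|^2$ near infinity. Suppose that its critical set is a finite disjoint union of compact connected boundaryless submanifolds, with non-degenerate transversal Hessian $\phi''_\perp$. Suppose that exactly two of them, $M_1$ and $M_2$, are local minima, with $\phi(M_1)<\phi(M_2)$. Suppose finally that exactly one of them, $\Gamma$, has index $1$ and lies in the closure of two different components of $\{\phi<\phi(\Gamma)\}$. Then
\[
\lambda_2(h)=\frac{\beta h}\pi(\pi h)^{\frac{\dim M_2-\dim\Gamma}2}\,\frac{\int_\Gamma\vartheta\,|\det\phi''_\perp|^{-1/2}}{\int_{M_2}|\det\phi''_\perp|^{-1/2}}\;e^{-2(\phi(\Gamma)-\phi(M_2))/h}\big(1+\ooo(h^{1/2})\big).
\]
\end{corollary}

Indeed, by \cite[Section 1]{ABM}, such a function grows at least linearly, and $\mu_2(h)$ is given by this formula without the factor $\beta$.

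\medskip

Theorem \ref{main} comes from an inequality which requires neither confinement nor a small parameter. We set
\[
\kappa_h=\inf\big\{h^{-1}\|\phi_0\|_\infty+\|\nabla\phi_1\|_\infty^2+h\|\phi_2''\|_\infty\,;\ \phi=\phi_0+\phi_1+\phi_2\big\},
\]
where $\phi_1$ is Lipschitz, $\phi_2$ is $C^2$, and matrices carry the operator norm.

\begin{theorem}\label{unif}
There is an absolute constant $C$ such that, for all $d\ge1$, $h>0$, $k\ge1$ and every continuous $\phi$ with $\kappa_h<\infty$,
\[
e^{-C\kappa_h}\frac{\beta\mu_k(h)}{1+C\beta\mu_k(h)}\le\lambda_k(h)\le e^{C\kappa_h}\beta\mu_k(h)\big(1+C\beta\mu_k(h)\big).
\]
\end{theorem}

A few comments are in order. By mollification, $\kappa_h$ is $o(1/h)$ if $\phi$ is uniformly continuous, $\ooo(1)$ if $\phi$ is Lipschitz, and $o(1)$ if $\nabla\phi$ is uniformly continuous. In these three cases, the small values of $\lambda_k$ and $\beta\mu_k$ have respectively the same exponential rate, the same order of magnitude and the same prefactor. One can also separate the step $r$ from the temperature $h$, by applying the theorem to the pair $(r\phi/h,r)$. When $\phi''$ is bounded, the small eigenvalues of this walk are equivalent to $\beta(r/h)^2\mu_k(h)$ in the whole range $r=o(\sqrt h)$. Finally, a relative error of order $\beta\mu_k$ cannot be avoided. For linear $\phi$ one has $\kappa_h=0$, while \eqref{ME} and \eqref{mom} below give $\lambda_k\le1-e^{-\beta\mu_k}$.

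The method also applies to the Metropolis chain with target $e^{-2\phi/h}dx$. This chain proposes $y$ uniformly in $B(x,h)$ and accepts it with probability $\min(1,e^{2(\phi(x)-\phi(y))/h})$. Let $\lambda_k^M(h)$ be the min-max values of the identity minus its transition operator.

\begin{theorem}\label{metro}
There is an absolute constant $C$ such that, if $\kappa_h\le1$, then for all $k\geq1$,
\[
|\lambda_k^M(h)-\beta\mu_k(h)|\le C\big(\kappa_h+\beta\mu_k(h)\big)^{1/2}\beta\mu_k(h).
\]
\end{theorem}

In particular, in the setting of \cite{BHM}, the Metropolis chain satisfies \eqref{EK} with the remainder $\ooo(\sqrt h)$.

We construct no quasimodes. Instead, we move test functions from one quadratic form to the other. This scheme, and the smoothing kernel of Section \ref{s4}, are due to Burago, Ivanov and Kurylev \cite{BIK} in the context of graph Laplacians; see \cite{GGHS} for densities bounded from above and below. Smoothing is also used in \cite{Tr} to transfer Poincar\'e inequalities from diffusions to Markov chains. The difficulty here is that the density changes by a large factor in one step, whereas we want a ratio tending to $1$. We center the smoothing at the midpoint of the jump, so that only second differences of $\phi$ appear. The remaining errors are controlled by the Witten Laplacian on $1$-forms.

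The paper is organized as follows. Section \ref{s2} introduces the quadratic forms and Section \ref{s3} contains the estimates on $1$-forms. Theorems \ref{unif}, \ref{main}, \ref{opt} and \ref{metro} are proved in Sections \ref{s4}, \ref{s5}, \ref{s6} and \ref{s7} respectively.

\section{Quadratic forms and first estimates}\label{s2}

All functions are real valued, and $\|\cdot\|$ is the norm of $L^2(\R^d,dx)$. In Sections \ref{s2}--\ref{s4} and \ref{s7}, all constants are absolute. Setting $V(x)=\phi(hx)/h$, we reduce to a walk of step $1$ and to $W=d_V^*d_V$ with $d_V=e^{-V}\nabla e^V$.

Let $z$ be uniformly distributed in the unit ball, let $\E$ denote expectation, and put
\[
\G f(x)=\E f(x+z),\qquad m(x)=\E\,e^{V(x)-V(x+z)}.
\]
For $f\in L^2$, we always write $u=e^Vf$, and we define
\[
\mmm(f)=\int mf^2dx,\qquad\eee(f)=\frac12\int\E\Big[(u(x+z)-u(x))^2e^{-V(x)-V(x+z)}\Big]dx.
\]
Up to a common factor, these are the squared norm of $u$ and the quadratic form of $1-\T_h$. Expanding the square, we get
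\begin{equation}\label{ME}
\mmm(f)=\eee(f)+\<\G f,f\>,\qquad\text{hence}\qquad\|f\|^2\ge\mmm(f)-\eee(f)\quad\text{if }\eee(f)<\infty.
\end{equation}
Thus $\lambda_k=\inf_H\sup_H\eee/\mmm$, where $H$ runs over the $k$-dimensional subspaces of $L^2$ on which $\mmm$ is finite. Since $\eee\le2\mmm$, we have $\lambda_k\le2$, and it is enough to use compactly supported functions.

Adding a bounded function $V_0$ to $V$ changes all the weights, written in terms of $u$, by a factor at most $e^{2\|V_0\|_\infty}$. Therefore $\lambda_k$, $\lambda_k^M$ and $\mu_k$ change by a factor at most $e^{4\|V_0\|_\infty}$, as in Holley and Stroock \cite{HoSt}. So it suffices to prove Theorems \ref{unif} and \ref{metro} with $\kappa_h$ replaced by a number $\kappa>0$ such that
\begin{equation}\label{dec}
V=V_1+V_2,\qquad\|\nabla V_1\|_\infty^2\le\kappa,\qquad\|V_2''\|_\infty\le\kappa.
\end{equation}
We assume \eqref{dec} until the end of Section \ref{s4}, and we set $a=\nabla V_2$. For $|y|\le1$,
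\begin{equation}\label{tay}
V(x+y)-V(x)=y\cdot a(x)+\big(V_1(x+y)-V_1(x)\big)+\ooo(\kappa),
\end{equation}
where the last two terms are bounded by $\sqrt\kappa$ and $\kappa/2$. By Jensen's inequality,
\begin{equation}\label{jen}
m\ge e^{-1-\kappa}.
\end{equation}

The formula $\E z_1^{2n}=\prod_{j=1}^n\frac{2j-1}{d+2j}$ gives, for $p\in\R^d$,
\begin{equation}\label{mom}
\E(z\cdot p)^2=2\beta|p|^2,\qquad\E(z\cdot p)^{2n}\le\frac{(2n)!}{n!}\beta^n|p|^{2n},\qquad\E e^{z\cdot p}\le e^{\beta|p|^2}.
\end{equation}
Since $a$ may be unbounded, we introduce the weight
\[
g=e^{\theta|a|^2},\qquad\theta=\min\big(\beta,(4\kappa)^{-1}\big).
\]
It satisfies $|\nabla g|\le2\theta\kappa|a|g\le|a|g/2$. Moreover, $\E e^{2|z\cdot a|}$ is bounded both by $2e^{4\beta|a|^2}$ and by $e^{2|a|}\le e^{\kappa+|a|^2/\kappa}$. With H\"older's inequality, this gives, for $j=0,1,2$,
\begin{equation}\label{wmom}
\E e^{2|z\cdot a|}\le2e^\kappa g^4,\qquad\E\big[(z\cdot p)^2|z\cdot a|^je^{|z\cdot a|}\big]\le Ce^\kappa\beta|p|^2\big(\sqrt\beta|a|\big)^jg^2.
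\end{equation}

We end this section by comparing different steps. Let $\eee_r$ and $\mmm_r$ be the forms obtained by replacing $z$ by $rz$.

\begin{lemma}\label{radius}
For $0<r\le1$, we have $\eee_r\le Cr^{-1}e^{C\kappa}\eee$.
\end{lemma}

\begin{proof}
If $d=1$, the density of $rz$ is at most $r^{-1}$ times that of $z$. Let $d\ge2$ and $y=x+rz$. By symmetry, we lose at most a factor $2$ by keeping in $\eee_r$ only the pairs with $V_2(x)\le V_2(y)$. Given $z$, choose $\zeta$ uniformly on the sphere of $z^\perp$ of radius $|z|(1-(1-r)^2/4)^{1/2}$, and put
\[
p=y-z,\qquad o=(p+x)/2,\qquad q=o+\zeta.
\]
The increments $p-y$, $q-p$ and $x-q$ do not depend on $x$, have length $|z|$, and have rotation invariant laws. Each of them is thus uniform in the unit ball.

Since $V_2(x)\le V_2(y)$, the function $z\cdot a$ is non-negative somewhere on $[x,y]$. It is therefore at least $-\kappa$ on $[p,y]$, and $V_2\le V_2(x)+\kappa$ on $[p,x]$. With conditional probability at least $1/2$ we have $\zeta\cdot a(o)\le0$, and then $V_2(q)\le V_2(o)+\kappa/2$. On this event,
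\begin{equation}\label{below}
V(p),V(q)\le\min(V(x),V(y))+C(1+\kappa).
\end{equation}
So the weight $e^{-V(x)-V(y)}$ is at most $Ce^{C\kappa}$ times the weight of each of the pairs $(y,p)$, $(p,q)$, $(q,x)$. We restrict to this event, at the cost of another factor $2$, and bound $(u(y)-u(x))^2$ by three times the sum of the squared increments of $u$ along these pairs. After dropping the restrictions and translating $x$, each of the three integrals equals $2\eee(f)$.
\end{proof}

\section{Estimates on $1$-forms}\label{s3}

We identify vector fields with $1$-forms, extend $d_V=d+dV\wedge$ to all forms, and let $\ddd=d_V+d_V^*$ act in the sense of distributions. For a Lipschitz function $\chi$, we have $|[\ddd,\chi]\psi|=|\nabla\chi||\psi|$ pointwise.

\begin{lemma}\label{boch}
Let $\psi=f+\omega$ be the sum of a function and a $1$-form, with $\psi,\ddd\psi\in L^2$. Then
\[
\sqrt\beta\,\big(\|\nabla\psi\|^2+\||a|\psi\|^2\big)^{1/2}\le\sqrt\beta\|\ddd\psi\|+2\sqrt\kappa\|\psi\|.
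\]
\end{lemma}

\begin{proof}
By ellipticity, $\psi\in H^1_{loc}$. Using cutoffs $\chi(x/n)$ and Fatou's lemma, we may assume that $\psi$ has compact support. Let $\ddd_2$ be the operator $\ddd$ associated to $V_2$. The usual expression of the Witten Laplacian on $0$-forms and $1$-forms (see \cite{HS}) reads
\[
\|\ddd_2\psi\|^2=\|\nabla\psi\|^2+\int(|a|^2-\Delta V_2)|\psi|^2dx+2\int V_2''\omega\cdot\omega\,dx.
\]
Hence $\|\nabla\psi\|^2+\||a|\psi\|^2\le\|\ddd_2\psi\|^2+(d+2)\kappa\|\psi\|^2$. We conclude with $|(\ddd-\ddd_2)\psi|=|\nabla V_1||\psi|$ and $(d+2)\beta=1/2$.
\end{proof}

We have $\mmm(f)\ge\<\G f,f\>=\|f\|^2-\frac12\E\|f(\cdot+z)-f\|^2\ge\|f\|^2-\beta\|\nabla f\|^2$. For $f$ in the form domain of $W$, the lemma therefore gives
\begin{equation}\label{massup}
\mmm(f)\ge(1-8\kappa)\|f\|^2-2\beta\|d_Vf\|^2.
\end{equation}
If $f\in D(W)$ and $\omega=d_Vf$, then $\ddd\omega=Wf$, so that
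\begin{equation}\label{N}
\beta\big(\|\nabla\omega\|^2+\||a|\omega\|^2\big)\le8\nnn(f),\qquad\text{where}\quad\nnn(f):=\kappa\|d_Vf\|^2+\beta\|Wf\|^2.
\end{equation}
Note that $\nnn(f)$ contains no term in $\|f\|^2$. This is why our errors are small relative to exponentially small eigenvalues.

The next lemma shows that $V_1$ contributes at the order $\kappa$, although its increments have size $\sqrt\kappa$.

\begin{lemma}\label{cancel}
For $f\in D(W)$, $\omega=d_Vf$ and $|t|\le1$, we have
\[
\bigg|\int\E\Big[(z\cdot\omega(x))^2\big(V_1(x+tz)-V_1(x)\big)\Big]dx\bigg|\le C\beta\nnn(f).
\]
\end{lemma}

\begin{proof}
Call $I$ the integral. Changing $(x,z)$ into $(x+tz,-z)$ and adding the two expressions, we find
\[
2I=\int\E\Big[\big((z\cdot\omega(x))^2-(z\cdot\omega(x+tz))^2\big)\big(V_1(x+tz)-V_1(x)\big)\Big]dx.
\]
Thus $|I|\le\sqrt\kappa\,\E\big[\|z\cdot\omega\|\,\|(z\cdot\nabla)(z\cdot\omega)\|\big]$. By \eqref{mom} and Plancherel's formula, $\E\|z\cdot\omega\|^2=2\beta\|\omega\|^2$ and $\E\|(z\cdot\nabla)(z\cdot\omega)\|^2\le12\beta^2\|\nabla\omega\|^2$. Hence $|I|\le C\beta(\sqrt\kappa\|\omega\|)(\sqrt\beta\|\nabla\omega\|)$, and we apply \eqref{N}.
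\end{proof}

We also need an estimate of Agmon type, valid on a whole spectral subspace.

\begin{lemma}\label{agmon}
Let $\Pi=\one_{[0,1/\beta]}(W)$, $f\in\Ran\Pi$ and $\omega=d_Vf$. Then
\[
\|gf\|\le Ce^{C\kappa}\|f\|,\qquad\|g\omega\|\le Ce^{C\kappa}\|\omega\|,\qquad\beta\||a|g\omega\|^2\le Ce^{C\kappa}\nnn(f).
\]
\end{lemma}

\begin{proof}
Let $\fff=\{f_0+d_Vf_1;\ f_0,f_1\in\Ran\Pi\}$. Since $\ddd(f_0+d_Vf_1)=Wf_1+d_Vf_0$, this space is stable under $\ddd$, and $\sqrt\beta\|\ddd\psi\|\le\|\psi\|$ on it. Put $g_n=\min(g,n)$, and let $A_n\le n$ be the best constant such that $\|g_n\psi\|\le A_n\|\psi\|$ on $\fff$. We apply Lemma \ref{boch} to $g_n\psi$. As $|\nabla g_n|\le|a|g_n/2$, the commutator is absorbed by the left hand side, and
\begin{equation}\label{ag}
\sqrt\beta\||a|g_n\psi\|\le2A_n\big(\sqrt\beta\|\ddd\psi\|+2\sqrt\kappa\|\psi\|\big)\le BA_n\|\psi\|,\qquad B=2+4\sqrt\kappa.
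\end{equation}
Distinguishing whether $\sqrt\beta|a|\le2B$ or not, we see that $g_n\le e^{4B^2}+\sqrt\beta|a|g_n/(2B)$. Hence $A_n\le e^{4B^2}+A_n/2$, that is, $A_n\le Ce^{C\kappa}$. Letting $n\to\infty$ gives the first two estimates. The third one follows from the first inequality of \eqref{ag} with $\psi=\omega$.
\end{proof}

\section{Comparison with the Witten Laplacian}\label{s4}

\subsection{Upper bound}
Here the same test functions serve for both operators.

\begin{lemma}\label{up}
For $f\in D(W)$ and $\omega=d_Vf$, we have
\[
\eee(f)\le\beta\|\omega\|^2+C\beta\nnn(f)+Ce^{C\kappa}\beta\big(\kappa\|g\omega\|^2+\beta\||a|g\omega\|^2\big).
\]
\end{lemma}

\begin{proof}
From $(u(x+z)-u(x))^2\le\int_0^1(z\cdot\nabla u(x+tz))^2dt$ and a translation, we get
\[
\eee(f)\le\frac12\int_0^1\!\!\int\E\big[(z\cdot\omega(x))^2e^X\big]dx\,dt,\qquad X=2V(x)-V(x-tz)-V(x+(1-t)z).
\]
Using $e^X\le1+X+X^2e^{|X|}$ and \eqref{tay}, we obtain
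\begin{align*}
e^X\le{}&1+(2t-1)z\cdot a-\big(V_1(x-tz)-V_1(x)\big)-\big(V_1(x+(1-t)z)-V_1(x)\big)\\
&+Ce^{C\kappa}\big(\kappa+(z\cdot a)^2\big)e^{|z\cdot a|}.
\end{align*}
The first term contributes $\beta\|\omega\|^2$. The second one is odd in $z$ and contributes $0$. The next two are handled by Lemma \ref{cancel}, and the last one by \eqref{wmom}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{unif}]
Since $\lambda_k\le2$, we may assume $\beta\mu_k<1$. Take $\mu\in]\mu_k,1/\beta[$. The range of $\one_{[0,\mu]}(W)$ has dimension at least $k$. On this space, Lemmas \ref{agmon} and \ref{up} give
\[
\eee(f)\le\beta\mu\big(1+Ce^{C\kappa}(\kappa+\beta\mu)\big)\|f\|^2\le\beta\mu\,e^{C'(\kappa+\beta\mu)}\|f\|^2.
\]
Moreover $\mmm(f)\ge e^{-C(\kappa+\beta\mu)}\|f\|^2$. This follows from \eqref{massup} if $\kappa+\beta\mu\le1/16$, and from \eqref{jen} otherwise. Letting $\mu\to\mu_k$, we get $\lambda_k\le\beta\mu_ke^{C(\kappa+\beta\mu_k)}$, which is enough because $\beta\mu_k<1$.
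\end{proof}

\subsection{Smoothing and lower bound}
Let $\tau$ be independent of $z$, with density $(d+2)2^{d+2}\tau^{d+1}$ on $[0,1/2]$. Then $\E\tau^{-1}\le3$, and $\tau z$ has the density
\[
\rho(y)=\frac{(d+2)2^{d+1}}{|B(0,1)|}\Big(\frac14-|y|^2\Big)_+.
\]
For $f\in L^2$ with compact support, we set $\sss f=e^{-V}(\rho*u)$. This function belongs to the form domain of $W$. Differentiating $\rho$, we find
\begin{equation}\label{grad}
\beta\nabla(\rho*u)(x)=\E\big[z\,u(x+z/2)\big]=\frac12\E\big[z\big(u(x+z/2)-u(x-z/2)\big)\big].
\end{equation}
By the Cauchy--Schwarz inequality, for every $1$-form $\omega\in L^2$,
\begin{equation}\label{dual}
\beta\<d_V\sss f,\omega\>\le\eee(f)^{1/2}\qqq(\omega)^{1/2},
\end{equation}
where
\[
\qqq(\omega)=\frac12\int\E\Big[(z\cdot\omega(x))^2e^{V(x+z/2)+V(x-z/2)-2V(x)}\Big]dx.
\]
Inequality \eqref{dual} holds for any continuous $V$.

Assume now $\kappa\le1$. By \eqref{tay}, the exponential in $\qqq$ equals
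\[
1+\big(V_1(x+z/2)-V_1(x)\big)+\big(V_1(x-z/2)-V_1(x)\big)+\ooo(\kappa).
\]
In particular $\qqq(\omega)\le C\beta\|\omega\|^2$, so that
\begin{equation}\label{rough}
\beta\|d_V\sss f\|^2\le C\eee(f).
\end{equation}
Lemma \ref{cancel} gives a sharper bound, with a constant $C_1$ that we fix from now on:
\begin{equation}\label{Q}
\qqq(d_Vw)\le\beta\|d_Vw\|^2+C_1\beta\nnn(w),\qquad w\in D(W).
\end{equation}
Let $\Psi(\mu)=\beta\mu/(1+C_1\kappa+C_1\beta\mu)$, which is increasing. If $v\in L^2$ and $w=(1+C_1\kappa+C_1\beta W)^{-1}v$, the spectral theorem shows that
\begin{equation}\label{res}
\beta\|d_Vw\|^2+C_1\beta\nnn(w)=\beta\<v,Ww\>=\<\Psi(W)v,v\>.
\end{equation}
Taking $v=\sss f$ and $\omega=d_Vw$ in \eqref{dual}, we deduce
\begin{equation}\label{low}
\<\Psi(W)\sss f,\sss f\>\le\eee(f).
\end{equation}
It remains to check that $\sss$ loses little mass.

\begin{lemma}\label{mass}
If $\kappa\le1$ and $f\in L^2$ has compact support, then $\|\sss f\|^2\ge(1-C\kappa)\mmm(f)-C\eee(f)$.
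\end{lemma}

\begin{proof}
Let $\gamma=\E\cosh(z\cdot a)\ge1$. We first show that
\begin{equation}\label{coer}
\<(1-\G)f,f\>+\int(\gamma-1)f^2dx\le2\eee(f)+C\kappa\mmm(f).
\end{equation}
With $Y=V(x+z)-V(x)$, we have $\eee(f)=\frac12\int\E(e^{Y/2}f(x+z)-e^{-Y/2}f(x))^2dx$, and each of the two terms inside the square has squared norm $\mmm(f)$. Replacing $V$ by $V_2$ multiplies these terms by $1+\ooo(\sqrt\kappa)$. The form associated to $V_2$ is therefore at most $2\eee(f)+C\kappa\mmm(f)$. By \eqref{ME}, it equals $\int m_2f^2-\<\G f,f\>$, with $m_2=\gamma(1+\ooo(\kappa))$. Since $\gamma\le Cm$, this proves \eqref{coer}.

Now put $Y'=V(x+\tau z)-V(x)$. By symmetry,
\begin{align*}
\<\sss f,f\>&=\int\E\big[f(x)f(x+\tau z)\cosh Y'\big]dx\\
&\ge\|f\|^2-\frac12\E\|f(\cdot+\tau z)-f\|^2-\int f^2\,\E[\cosh Y'-1]\,dx.
\end{align*}
By Lemma \ref{radius} for the zero potential and $\E\tau^{-1}\le3$, we have $\E\|f(\cdot+\tau z)-f\|^2\le C\<(1-\G)f,f\>$. Next, $\cosh(s+t)-1\le C(\cosh s-1+t^2)$ for $s\in\R$ and $|t|\le2$. So \eqref{tay} gives $\E[\cosh Y'-1]\le C(\gamma-1+\kappa)$. From \eqref{coer} and \eqref{jen}, we obtain
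\[
\<\sss f,f\>\ge\|f\|^2-C\big(\eee(f)+\kappa\mmm(f)\big).
\]
We conclude with $\|\sss f\|^2\ge2\<\sss f,f\>-\|f\|^2$ and \eqref{ME}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{unif}]
Let $\kappa_0\le1/2$ be a small absolute constant. If $\lambda_k\ge\kappa_0$, the bound holds as soon as $C\ge1/\kappa_0$. So take $\lambda\in]\lambda_k,\kappa_0[$, and a $k$-dimensional space $H$ of compactly supported functions on which $\eee\le\lambda\mmm$.

Suppose first that $\kappa\le\kappa_0$. By Lemma \ref{mass}, $\sss$ is injective on $H$. Since $\one_{[0,\mu_k[}(W)$ has rank at most $k-1$, it annihilates $\sss f$ for some non-zero $f\in H$. Then \eqref{low} and Lemma \ref{mass} give
\begin{equation}\label{fin}
\Psi(\mu_k)(1-C\kappa-C\lambda)\le\lambda.
\end{equation}
Solving for $\lambda$ and letting $\lambda\to\lambda_k$, we get
\begin{equation}\label{fin2}
\lambda_k\ge\frac{\beta\mu_k}{1+C\kappa+C\beta\mu_k}.
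\end{equation}

Suppose now that $\kappa>\kappa_0$, and let $r=(\kappa_0/\kappa)^{1/2}$. The potential $V(r\,\cdot)$ satisfies \eqref{dec} with the constant $\kappa_0$. Its Witten Laplacian has the min-max values $r^2\mu_k$, and its walk has those of $\eee_r/\mmm_r$. On $H$, we have $\mmm_r(f)\ge e^{-2}\|f\|^2\ge e^{-2}\mmm(f)/2$, by \eqref{jen} and \eqref{ME}. The first case and Lemma \ref{radius} then yield
\[
\frac{r^2\beta\mu_k}{1+C\kappa_0+C\beta\mu_k}\le Cr^{-1}e^{C\kappa}\lambda.
\]
Since $\kappa>\kappa_0$, the constant factors and the powers of $r$ are absorbed in $e^{C\kappa}$.
\end{proof}

\section{Localization and proof of the main theorem}\label{s5}

In this section and the next one, we return to the original variable. Thus $x+z$ becomes $x+hz$ and $d_V$ becomes $d_{\phi,h}$. The constants may now depend on $\phi$, but not on $h$ or $k$, and $h$ is small. In the two lemmas below, $\phi$ is locally Lipschitz and satisfies Hypothesis \ref{H}.

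For a fixed Lipschitz function $\chi$ with values in $[0,1]$, the definition of $\eee$ gives
\begin{equation}\label{ims}
\eee(\chi f)\le2\eee(f)+Ch^2\mmm(f).
\end{equation}

\begin{lemma}\label{tail}
Let $R_1>R_0$. For $f\in L^2$ with compact support,
\[
\int_{|x|>R_1}mf^2dx\le C\big(\eee(f)+h^2\mmm(f)\big).
\]
\end{lemma}

\begin{proof}
The function $F=e^{-\phi/h}$ satisfies $h^2\Delta F\ge c_0F$ in $\{|x|>R_0\}$. Let $|x|>R_0+h$, and let $\bar F(r)$ be the mean of $F$ on the sphere of center $x$ and radius $r\le h$. Subharmonicity gives $\bar F\ge F(x)$, hence $h^2(r^{d-1}\bar F')'\ge c_0r^{d-1}F(x)$. It follows that $\bar F(r)\ge F(x)(1+c_0r^2/(2dh^2))$. Averaging in $r$, we get $m(x)\ge1+\beta c_0$.

Take $\chi$ equal to $1$ for $|x|\ge R_1$ and to $0$ for $|x|\le(R_0+R_1)/2$. By \eqref{ME}, $\eee(\chi f)\ge\int(m-1)\chi^2f^2\ge\mmm(\chi f)/C$, and we apply \eqref{ims}.
\end{proof}

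\begin{lemma}\label{decay}
Let $\Pi_0=\one_{[0,c_0/4]}(W)$. We have $\mu_2>0$, and there exists $L>R_0$ with the following property. If $\chi\in C_0^\infty(\R^d)$ equals $1$ on $B(0,L+1)$, then for small $h$ and $w\in\Ran\Pi_0$,
\[
\|(1-\chi)w\|+\|W((1-\chi)w)\|\le e_h\|w\|,\qquad e_h:=h\min(1,\mu_2).
\]
\end{lemma}

\begin{proof}
For a bounded Lipschitz function $\zeta$, we have the standard identity
\begin{equation}\label{id}
\|d_{\phi,h}(\zeta w)\|^2=\<\zeta Ww,\zeta w\>+h^2\||\nabla\zeta|w\|^2.
\end{equation}
Take $b=(c_0/8)^{1/2}$ and $\zeta=\min(1,(|x|-R_0-1)_+)\,e^{b\min(|x|-R_0-2,n)/h}$. Then $h|\nabla\zeta|\le b\zeta+h$. By Hypothesis \ref{H}, the left hand side of \eqref{id} is at least $c_0\|\zeta w\|^2$. Since $Ww\in\Ran\Pi_0$, the norm $A=\|\zeta\Pi_0\|$ satisfies $c_0A^2\le\frac{c_0}4A^2+\frac{c_0}4A^2+2h^2$. Letting $n\to\infty$, we get for $L\ge R_0+3$
\begin{equation}\label{dk}
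\|w\|_{L^2(|x|>L)}+\|Ww\|_{L^2(|x|>L)}\le Ce^{-b(L-R_0-2)/h}\|w\|.
\end{equation}
Using \eqref{id} with a fixed cutoff, we obtain the same bound for $\|d_{\phi,h}w\|_{L^2(|x|>L+1)}$. Since
\[
[W,\chi]w=-2h\nabla\chi\cdot d_{\phi,h}w+(2h\nabla\phi\cdot\nabla\chi-h^2\Delta\chi)w,
\]
the quantity to be estimated is at most $C_\chi e^{-b(L-R_0-2)/h}\|w\|$.

It is thus enough to prove that $\mu_2\ge e^{-C/h}$, and then to take $L$ large. We may assume $\mu_2<c_0/4$. Let $\mu\in]\mu_2,c_0/4[$ and $B=B(0,R_0+3)$. There is a normalized $w\in\Ran\one_{[0,\mu]}(W)$ with $\int_Be^{\phi/h}w\,dx=0$. By \eqref{dk} and the Poincar\'e inequality in $B$, we have $1/2\le\|w\|^2_{L^2(B)}\le e^{C/h}\|d_{\phi,h}w\|^2\le e^{C/h}\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $e^{-\phi/h}\in L^2$, we have $\lambda_1=\mu_1=0$. Let $k\ge2$. With $L$ as in Lemma \ref{decay}, we fix smooth cutoffs $\chi,\chi_0,\widetilde\chi$ with values in $[0,1]$. They are equal to $1$ on the balls of radii $L+1$, $L+3$, $L+5$, and supported in the balls of radii $L+2$, $L+4$, $L+6$ respectively.

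\medskip
{\bf Step 1.} We truncate the potential. Let $\widetilde\phi=\widetilde\chi\phi$, and let $\varpi$ be the modulus of continuity of $\nabla\widetilde\phi$. Mollifying at a scale $\ell$, we write $\widetilde\phi=\phi_1+\phi_2$ with $|\nabla\phi_1|\le\varpi(\ell)$, $|\phi_2''|\le C\varpi(\ell)/\ell$ and $|\nabla\phi_2|\le C$. After rescaling, $\widetilde\phi$ satisfies \eqref{dec} with
\[
\kappa=h+\varpi(\ell)^2+Ch\varpi(\ell)/\ell,
\]
and the weight $g$ is bounded uniformly in $h$. The choice $\ell=h$ gives $\kappa\to0$. In the H\"older case, the choice $\ell=h^{1/(1+\alpha)}$ gives $\kappa\le Ch^{2\alpha/(1+\alpha)}$. We prove the theorem with $\varepsilon(h)=\kappa$.

On functions and forms supported in $B(0,L+4)$, the objects $\eee$, $\mmm$, $\qqq$, $W$, $\sss$ and $d_{\phi,h}\sss$ are the same for $\phi$ and $\widetilde\phi$. For such functions, we can therefore use \eqref{massup}, \eqref{rough}, \eqref{Q} and Lemma \ref{mass}. Since $g$ is bounded, Lemma \ref{up} and \eqref{N} also give
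\begin{equation}\label{uploc}
\eee(f)\le\beta\|d_{\phi,h}f\|^2+C\nnn(f).
\end{equation}
Below, $c\in]0,c_0/4[$ is a small constant.

\medskip
{\bf Step 2.} We prove the upper bound. It is obvious if $\mu_k\ge c$. Otherwise, let $\mu\in]\mu_k,c[$, let $w\in\Ran\one_{[0,\mu]}(W)$ be normalized, and put $f=\chi w$. As $e_h\le h\mu$, Lemma \ref{decay} gives $1-h\le\|f\|\le1$ and $\|d_{\phi,h}f\|^2\le\|Wf\|\le(1+h)\mu$. By \eqref{uploc} and \eqref{massup},
\[
\eee(f)\le\beta\mu\big(1+C(\kappa+\mu)\big),\qquad\mmm(f)\ge1-C(\kappa+\mu).
\]
We apply the min-max principle and let $\mu\to\mu_k$.

\medskip
{\bf Step 3.} We prove the lower bound. It is obvious if $\lambda_k\ge c$. Otherwise, let $\lambda\in]\lambda_k,c[$, and let $H$ be a $k$-dimensional space of compactly supported functions on which $\eee\le\lambda\mmm$. For $f\in H$ with $\mmm(f)=1$, put $v=\sss(\chi_0f)$. By \eqref{ims} and Lemma \ref{tail},
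\[
\eee(\chi_0f)\le C(\lambda+h^2),\qquad\mmm(\chi_0f)\ge1-C(\lambda+h^2).
\]
Then Lemma \ref{mass} and \eqref{rough} give
\begin{equation}\label{pv}
\|\Pi_0v\|^2\ge\|v\|^2-4c_0^{-1}\|d_{\phi,h}v\|^2\ge1-C(\kappa+\lambda).
\end{equation}
Moreover $\|v\|\le C$, because $\widetilde\phi$ is Lipschitz.

Set $w=(1+C_1\kappa+C_1\beta W)^{-1}\Pi_0v$ and $J=\<\Psi(W)\Pi_0v,\Pi_0v\>=\beta\<v,Ww\>$. By \eqref{Q}, \eqref{res} and Lemma \ref{decay}, we have $\qqq(d_{\phi,h}(\chi w))\le J+Ce_h$. Since $v=\sss f$ near the support of $\chi$, Lemma \ref{decay} and \eqref{dual} give
\[
J\le\beta\big\<d_{\phi,h}\sss f,d_{\phi,h}(\chi w)\big\>+Ce_h\le\frac\lambda2+\frac J2+Ce_h.
\]
Thus $J\le\lambda+Ce_h$. We can choose $f$ so that $\one_{[0,\mu_k[}(W)\Pi_0v=0$, and then $J\ge\Psi(\mu_k)\|\Pi_0v\|^2$. Since $e_h\le C\kappa\Psi(\mu_k)$, estimate \eqref{pv} leads to \eqref{fin}, and hence to \eqref{fin2}.
\end{proof}

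\section{Optimality of the remainder}\label{s6}

We now prove Theorem \ref{opt}. Let $\phi$ be even, continuous, and smooth away from $\pm1$, with $\phi'<0$ on $]0,1[$, $\phi'>0$ on $]1,\infty[$ and $\phi''(0)<0$. We require that $\phi(x)=|x-1|^{1+\alpha}$ near $1$ and $\phi(x)=x$ for large $x$. This function is Lipschitz and satisfies Hypothesis \ref{H} with any $R_0>1$. In particular $\mu_2>0$, and $m$ is bounded from above and below uniformly in $h$.

Fix $\delta\in]0,1/2[$ such that $\phi$ is concave on $[-2\delta,2\delta]$, and set
\[
F=e^{-\phi/h},\qquad\ell=h^{1/(1+\alpha)},\qquad I=\int_{-\delta}^\delta e^{2\phi/h}dx,\qquad\bar\mu=\frac{4h^2}{I\|F\|^2}.
\]
Then $\|F\|^2$ is of order $\ell\ge h$, and $\bar\mu\le Ce^{-2\phi(0)/h}$. Let $u_0$ be the odd function with $u_0'=2I^{-1}e^{2\phi/h}\one_{[-\delta,\delta]}$. The test function $u_0F$ is orthogonal to $F$, and it gives
\begin{equation}\label{mu2}
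\mu_2\le\bar\mu(1+\ooo(h^\infty)).
\end{equation}
On $[1+\ell,1+4\ell]$, we have $|F'|\ge c/\ell$. Since $\eee(F)=0$, it follows from \eqref{ME} that
\begin{equation}\label{def}
\mmm(F)=\|F\|^2-\frac12\E\|F(\cdot+hz)-F\|^2\le\big(1-c(h/\ell)^2\big)\|F\|^2.
\end{equation}
Note that $(h/\ell)^2=h^{2\alpha/(1+\alpha)}$. By \eqref{mu2}, it suffices to prove $\lambda_2\ge\beta\bar\mu(1+c'(h/\ell)^2)$ for some $c'\in]0,1]$.

We may assume $\lambda_2<2\beta\bar\mu$, and we take $\lambda\in]\lambda_2,2\beta\bar\mu[$. Since one linear condition can be imposed in a space of dimension two, there is a compactly supported $f$ such that $\mmm(f)=1$, $\eee(f)\le\lambda$, and $\widetilde u=e^{\phi/h}\sss f$ satisfies $\widetilde u(\delta)=-\widetilde u(-\delta)=:b$. As $\phi$ is Lipschitz and $\rho$ is bounded, Jensen's inequality and \eqref{dual} give
\begin{equation}\label{sm}
\|\sss f-f\|^2+\|d_{\phi,h}\sss f\|^2\le C\lambda.
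\end{equation}
For $\omega=\one_{[-\delta,\delta]}d_{\phi,h}\sss f$, concavity gives $\qqq(\omega)\le\beta\|\omega\|^2$. Hence $\beta\|\omega\|^2\le\lambda$ by \eqref{dual}, and
\begin{equation}\label{cap}
4b^2\le\Big(\int_{-\delta}^\delta|\widetilde u'|dx\Big)^2\le\frac{I\|\omega\|^2}{h^2}\le\frac{4\lambda}{\beta\bar\mu\|F\|^2}.
\end{equation}
In particular $\widetilde u^2\le C/h$ on $[-\delta,\delta]$, where $F$ is exponentially small. Define $R_1>1$ by $\phi(R_1)=\phi(\delta)$. On $[\delta,R_1]$, \eqref{sm} gives $|\widetilde u-b|^2\le Ch^{-2}e^{2\phi(\delta)/h}\lambda=\ooo(h^\infty)$. The same holds for $\widetilde u+b$ on $[-R_1,-\delta]$. Therefore $f=b\operatorname{sgn}(x)F+\ooo(h^\infty)$ in $L^2(-R_1,R_1)$. Combining Lemma \ref{tail} with \eqref{def} and \eqref{cap}, we obtain
\[
1=\mmm(f)\le b^2\mmm(F)+\ooo(h^2)\le\frac\lambda{\beta\bar\mu}\big(1-c(h/\ell)^2\big)+\ooo(h^2).
\]
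Since $h^2=o((h/\ell)^2)$, the result follows by letting $\lambda\to\lambda_2$.\qed

\section{The Metropolis chain}\label{s7}

We finally prove Theorem \ref{metro}. We use the notations of Sections \ref{s2}--\ref{s4} and assume \eqref{dec} with $\kappa\le2$. The $\lambda_k^M$ are the min-max values, with respect to $\|f\|^2$, of
\[
\eee^M(f)=\frac12\int\E\Big[(u(x+z)-u(x))^2e^{-2\max(V(x),V(x+z))}\Big]dx.
\]
For $t\in[0,1]$, we have $V(x+tz)\le\max(V(x),V(x+z))+C\sqrt\kappa$. The first step of the proof of Lemma \ref{up} then gives $\eee^M(f)\le e^{C\sqrt\kappa}\beta\|d_Vf\|^2$, which proves the upper bound.

For the lower bound, we may assume that $\eta=(\kappa+\beta\mu_k)^{1/2}$ is small and that $\lambda_k^M<\beta\mu_k$. In particular $g=e^{\beta|a|^2}$. Take $\lambda\in]\lambda_k^M,\beta\mu_k[$ and a $k$-dimensional space $H$ of compactly supported functions on which $\eee^M(f)\le\lambda\|f\|^2$. Let $f\in H$ with $\|f\|=1$.

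\medskip
{\bf Step 1.} We show that $\|(1-g^{-2})f\|\le C\eta$. With $Y=V(x+z)-V(x)$ and $Y_\pm=\max(\pm Y,0)$,
\[
\eee^M(f)=\frac12\int\E\big(e^{-Y_-}f(x+z)-e^{-Y_+}f(x)\big)^2dx.
\]
As in Lemma \ref{mass}, the same expression with $V_2$ in place of $V$ is at most $2\lambda+C\kappa$. We expand it and use $2f(x)f(x+z)\le f(x)^2+f(x+z)^2$. Since $j(s)=e^{-2s_+}-e^{-|s|}$ is Lipschitz, this gives $\int f^2\,\E j(z\cdot a)\,dx\le C\eta^2$. Now $j(s)+j(-s)=(1-e^{-|s|})^2$. By \eqref{mom} and the Paley--Zygmund inequality, $(z\cdot a)^2\ge\beta|a|^2$ with probability at least $1/12$. Hence $\int\min(1,\beta|a|^2)f^2dx\le C\eta^2$, and the claim follows.

\medskip
{\bf Step 2.} We show that $\|\Pi\sss f\|\ge1-C\eta$, with $\Pi$ as in Lemma \ref{agmon}. In view of \eqref{below}, Lemma \ref{radius} also holds for $\eee^M$. By \eqref{tay} and \eqref{wmom}, $\E e^{2(V(x+\tau z)-V(x))_+}\le Cg(x)^2$. So the Cauchy--Schwarz inequality gives
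\begin{equation}\label{m1}
\|g^{-1}(\sss f-f)\|^2\le C\,\E\,\eee^M_\tau(f)\le C\eta^2.
\end{equation}
From \eqref{grad} and \eqref{tay}, we also get
\begin{equation}\label{m2}
\beta\<d_V\sss f,\omega\>\le\lambda^{1/2}\qqq^M(\omega)^{1/2},\qquad\qqq^M(\omega)=\frac{e^{C\sqrt\kappa}}2\int\E\big[(z\cdot\omega)^2e^{|z\cdot a|}\big]dx.
\end{equation}
As $\qqq^M(\omega)\le C\beta\|g\omega\|^2$, this implies $\beta\|g^{-1}d_V\sss f\|^2\le C\eta^2$.

Put $f_1=g^{-2}\sss f$. By Step 1 and \eqref{m1}, $\|f_1-f\|\le C\eta$. Since $|\nabla g^{-2}|\le C\kappa g^{-1}$, we also have $\|(1-\Pi)f_1\|^2\le\beta\|d_Vf_1\|^2\le C\eta^2$. Thus $\|(1-\Pi)f\|\le C\eta$. Finally, $\|g\Pi\|\le C$ by Lemma \ref{agmon}, so \eqref{m1} and duality give $\|\Pi(\sss f-f)\|\le C\eta$. This proves the claim.

\medskip
{\bf Step 3.} Let $w\in\Ran\Pi$ and $\omega=d_Vw$. Using $e^s\le1+se^s$, \eqref{wmom} and Lemma \ref{agmon}, we find
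\[
\qqq^M(\omega)\le(1+C\eta)\beta\|\omega\|^2+C\beta\|\omega\|\nnn(w)^{1/2}\le\beta\big\<W(1+C_2\eta+C_2\eta^{-1}\beta W)w,w\big\>
\]
for some constant $C_2$. We apply \eqref{m2} with $w=(1+C_2\eta+C_2\eta^{-1}\beta W)^{-1}\Pi\sss f$, as in the proof of \eqref{low}, and we choose $f$ so that $\one_{[0,\mu_k[}(W)\Pi\sss f=0$. This gives
\[
\frac{\beta\mu_k}{1+C_2\eta+C_2\eta^{-1}\beta\mu_k}\,\|\Pi\sss f\|^2\le\lambda.
\]
Since $\beta\mu_k\le\eta^2$, Step 2 yields $\lambda_k^M\ge(1-C\eta)\beta\mu_k$.\qed

\begin{thebibliography}{99}

\bibitem{ABM} M. Assal, J.-F. Bony and L. Michel, \emph{Metastable diffusions with degenerate drifts}, arXiv:2202.02208.

\bibitem{BHM} J.-F. Bony, F. H\'erau and L. Michel, \emph{Tunnel effect for semiclassical random walks}, Anal. PDE \textbf{8} (2015), arXiv:1401.2935.

\bibitem{BGK} A. Bovier, V. Gayrard and M. Klein, \emph{Metastability in reversible diffusion processes II. Precise asymptotics for small eigenvalues}, J. Eur. Math. Soc. \textbf{7} (2005), 69--99.

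\bibitem{BIK} D. Burago, S. Ivanov and Y. Kurylev, \emph{A graph discretization of the Laplace--Beltrami operator}, J. Spectr. Theory \textbf{4} (2014), arXiv:1301.2222.

\bibitem{De} L. Delande, \emph{Sharp spectral gap for some degenerate Witten Laplacians}, arXiv:2410.21899.

\bibitem{DL} P. Diaconis and G. Lebeau, \emph{Micro-local analysis for the Metropolis algorithm}, Math. Z. \textbf{262} (2009).

\bibitem{DLM} P. Diaconis, G. Lebeau and L. Michel, \emph{Geometric analysis for the Metropolis algorithm on Lipschitz domains}, Invent. Math. \textbf{185} (2011).

\bibitem{GGHS} N. Garc\'ia Trillos, M. Gerlach, M. Hein and D. Slep\v cev, \emph{Error estimates for spectral convergence of the graph Laplacian on random geometric graphs towards the Laplace--Beltrami operator}, arXiv:1801.10108.

\bibitem{GM} C. Guillarmou and L. Michel, \emph{Spectral analysis of random walk operators on Euclidean space}, Math. Res. Lett. \textbf{18} (2011), arXiv:1006.3065.

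\bibitem{HKN} B. Helffer, M. Klein and F. Nier, \emph{Quantitative analysis of metastability in reversible diffusion processes via a Witten complex approach}, Mat. Contemp. \textbf{26} (2004).

\bibitem{HS} B. Helffer and J. Sj\"ostrand, \emph{Puits multiples en m\'ecanique semi-classique IV. \'Etude du complexe de Witten}, Comm. Partial Differential Equations \textbf{10} (1985).

\bibitem{HoSt} R. Holley and D. Stroock, \emph{Logarithmic Sobolev inequalities and stochastic Ising models}, J. Statist. Phys. \textbf{46} (1987).

\bibitem{LM} G. Lebeau and L. Michel, \emph{Semi-classical analysis of a random walk on a manifold}, Ann. Probab. \textbf{38} (2010), arXiv:0802.0644.

\bibitem{Mi} L. Michel, \emph{About small eigenvalues of the Witten Laplacian}, Pure Appl. Anal. \textbf{1} (2019), arXiv:1702.01837.

\bibitem{No} T. Normand, \emph{Spectral analysis of a semiclassical random walk associated to a general confining potential}, arXiv:2401.12765.

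\bibitem{Tr} \emph{A direct approach to transferring Poincar\'e inequalities from diffusions to Markov chains}, preprint, arXiv:2612.42881.

\end{thebibliography}
\end{document}
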